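\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{lmodern,amsmath,amssymb,mathtools,microtype}
\usepackage[a4paper,textwidth=170mm,textheight=229mm,centering]{geometry}
\usepackage{enumitem}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=1pt,topsep=3pt}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Proposition}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}

\title[Unirationality of weighted complete intersection del Pezzo surfaces]{Unirationality of weighted complete intersection\\ del Pezzo surfaces:\\ the sporadic families and arbitrary index}
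\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Gugiatti and Massarenti proved unirationality for the four infinite families of anticanonical weighted complete intersection surfaces. We treat the sixty sporadic families in characteristic zero. In forty-three of them every member is unirational over its field of definition, and in exactly thirty-one every member is rational. Six families have members without rational points, and the other eleven consist of surfaces birational to del Pezzo surfaces of degree one. For arbitrary index, we prove that a rational point implies unirationality outside three explicit birational types.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:introduction}

It is not known whether a smooth geometrically rational surface with a rational point must be unirational over the ground field. The question is open for del Pezzo surfaces of degree at most two and for conic bundles with at least eight singular fibers. Singular del Pezzo surfaces in weighted projective spaces have minimal models of both kinds. Their singularities, however, restrict these models and supply rational curves.

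Let $K$ be a field of characteristic zero. By a \emph{weighted del Pezzo surface} we mean a quasismooth and wellformed complete intersection surface $X=X_{d_1,\ldots,d_c}\subset\PP_K(a_0,\ldots,a_n)$, in the sense of \cite{IF}, such that $d_j\ne a_i$ for all $i,j$ and the \emph{index} $I=\sum a_i-\sum d_j$ is positive. Such a surface is geometrically rational, has cyclic quotient singularities, and satisfies $\omega_X\simeq\OO_X(-I)$. It is \emph{anticanonical} if $I=1$. We denote a family by $(a_0,\ldots,a_n;d_1,\ldots,d_c)$, and its \emph{members} are always understood to be quasismooth. If $B$ is the affine space of coefficients of the equations, the \emph{generic member} is the member over $K(B)$ given by the generic point of $B$.

By the classifications of Johnson--Koll\'ar \cite[Theorem~8]{JK} and Kim--Park \cite[Tables~1 and~2]{KP}, there are four infinite and $22+38$ sporadic anticanonical families. Gugiatti--Massarenti \cite[Theorem~1.1]{GM} show that all members of the infinite families are $K$-unirational, and that their generic members are nonrational. We divide the sporadic families into five classes:
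\begin{equation}\label{eq:families}
{\small\begin{array}{c|c|l}
\text{class}&\text{number}&\text{families}\\ \hline
\mathrm R&31&\text{those of Table~\ref{tab:rational}}\\ \hline
\mathrm C&9&(3,5,7,14;28),\ (3,5,11,18;36),\ (5,19,27,50;100),\ (7,11,27,44;88),\\
&&(2,3,4,5,5;8,10),\ (2,3,5,6,7;10,12),\ (4,5,7,10,13;18,20),\\
&&(5,9,12,20,31;36,40),\ (6,7,9,11,14;18,28)\\ \hline
\mathrm D_2&3&(2,3,5,9;18),\ (1,2,3,4,5;6,8),\ (1,4,5,7,11;12,15)\\ \hline
\mathrm N&6&(1,1,1,1;3),\ (1,1,1,2;4),\ (1,1,1,1,1;2,2),\\
&&(1,2,2,3,3;4,6),\ (1,3,3,5,5;6,10),\ (2,2,3,3,3;6,6)\\ \hline
\mathrm D_1&11&(1,1,2,3;6)\text{ and the ten families of Table~\ref{tab:dP1}}
\end{array}}
\end{equation}

\begin{thm}\label{thm:main}
Let $K$ be a field of characteristic zero.
\begin{enumerate}
\item Every member of each of the $43$ families in $\mathrm R$, $\mathrm C$ and $\mathrm D_2$ is $K$-unirational. In the $31$ families in $\mathrm R$, every member is $K$-rational.
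\item Each family in $\mathrm N$ has a member over $\QQ$ which has no rational point, and hence is not $\QQ$-unirational.
\item Every member of a family in $\mathrm D_1$ is $K$-birational to a smooth del Pezzo surface of degree one. For the ten singular families, this surface has a singular anticanonical curve defined over $K$. Conversely, every del Pezzo surface of degree one with such a curve is $K$-birational to a member of $(1,2,3,5;10)$.
\item For each family in $\mathrm C$, $\mathrm D_2$ and $\mathrm D_1$, the generic member is not rational over $K(B)$. For Hilbertian $K$, the members over a Hilbert subset of $B(K)$ are not $K$-rational.
\end{enumerate}
\end{thm}

Together with \cite{GM}, this shows that every anticanonical weighted del Pezzo surface with $|-K_X|=\emptyset$ is $K$-unirational unless it lies in the family $(2,2,3,3,3;6,6)$, and that this exception is necessary. Our second result removes the assumption on the index. Its proof uses no classification of weights.

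\begin{thm}\label{thm:index}
Let $X$ be a weighted del Pezzo surface of any index with a $K$-point, which may be singular. Then $X$ is $K$-unirational, except possibly in the following cases.
\begin{enumerate}[label=\textup{(\alph*)}]
\item One of the weights is $1$, and $X$ is $K$-birational to a smooth del Pezzo surface of Picard number one and degree at most two.
\item $X$ has a singular closed point of degree two and is $K$-birational to a member of $(1,1,n,n;2n)$ with $n\ge4$.
\item $X$ has a singular closed point of degree four and is $K$-birational to a member of $(2,2,3,3,3;6,6)$.
\end{enumerate}
\end{thm}

We do not decide unirationality in these three cases, nor for the class $\mathrm D_1$. Case (b) is the problem for the generalised Ch\^atelet surfaces $z^2-at^2=f(s)$. In degree two, Salgado--Testa--V\'arilly-Alvarado \cite{STV}, Gao \cite{Gao} and Shramov \cite[Theorem~1.3]{Shramov} prove unirationality unless every $K$-point lies over a hyperflex of the branch quartic or over a fixed point of one of its involutions. In degree one, unirational examples of Picard number one are constructed in \cite{CLOP}. Salgado--van Luijk \cite{SvL} show that $K$-points are dense when the curve in Theorem~\ref{thm:main}(iii) is nodal.

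For Theorem~\ref{thm:main} we follow the plan of \cite{GM}: we eliminate a variable, pass to a conic bundle or a del Pezzo model, and control the generic Galois action on del Pezzo models by a quadratic twist. Unirationality of the models rests on \cite{KM} and \cite{STV}. For the class $\mathrm R$ we use the familiar fact that a hypersurface whose Newton polytope has lattice width one is linear in a suitable coordinate.

For Theorem~\ref{thm:index} we run the minimal model program on the minimal resolution, as is done for Du Val surfaces of degree one in \cite[Proposition~A.1]{Prokhorov}. The main point is that a resulting conic bundle with at least eight singular fibers carries a multisection of degree two or four which is contracted on $X$. Degree four leads to the surface $X_{4,1/3}$ of Corti--Heuberger \cite{CH}. For case (a) we use multiplicity estimates of the kind found in the study of birational rigidity and log canonical thresholds \cite{Isk96,Cheltsov}.

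\subsection*{Structure of the paper.} Sections~\ref{sec:normal} and~\ref{sec:tools} collect consequences of quasismoothness and the known criteria that we need. Sections~\ref{sec:rational}--\ref{sec:dP} give birational models of the sporadic families. Theorem~\ref{thm:index} is proved in Section~\ref{sec:index}. Section~\ref{sec:arithmetic} contains the negative results and completes the proof of Theorem~\ref{thm:main}.

\section{Normal forms}\label{sec:normal}

Throughout, $X$ is a weighted del Pezzo surface, $F_j$ is its equation of degree $d_j$, and $\mu\colon Y\to X$ is its minimal resolution. In the explicit families the coordinates are $x,y,z,t$, and $w$ in codimension two, in the order of the weights. The coordinate points are $P_x,\ldots,P_w$. If a weight divides none of the degrees, the corresponding coordinate point lies in $X(K)$.

\begin{Lemma}\label{lem:local}
Let $L/K$ be a field extension and $p\in X(L)$. Then $p$ lifts to an $L$-point of the punctured affine cone. Every geometric $\mu$-exceptional curve over $p$ is defined over $L$ and isomorphic to $\PP^1_L$. In particular $Y(L)\ne\emptyset$.
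\end{Lemma}
\begin{proof}
Let $r$ be the greatest common divisor of the weights of the coordinates not vanishing at $p$. The orbit over $p$ is a torsor under $\mathbb G_m/\boldsymbol\mu_r\simeq\mathbb G_m$, so it has an $L$-point $q$ by Hilbert's Theorem~90. Choose a Laurent monomial $M$ of degree $r$ in those coordinates. The equation $M=M(q)$ cuts out a smooth $\boldsymbol\mu_r$-stable surface in the cone, whose quotient is a neighbourhood of $p$. The group scheme $\boldsymbol\mu_r$ is diagonalisable over $L$ and fixes $q$, so this surface has semi-invariant local parameters $u,v$ at $q$ defined over $L$. Hence $\widehat\OO_{X_L,p}=L[[u,v]]^{\boldsymbol\mu_r}$ is a split toric singularity. Its minimal resolution is split toric, and the assertions follow.
\end{proof}

\begin{Lemma}\label{lem:vertex}
Fix a coordinate $x_i$ and an equation $F_j$. Suppose that $a_i$ divides the degree of no other equation, and that exactly one monomial of degree $d_j$ has the form $x_i^mx_l$, with $l=i$ allowed. Then this monomial occurs in $F_j$.
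\end{Lemma}
\begin{proof}
Otherwise $P_{x_i}$ lies on $X$ and $dF_j$ vanishes there.
\end{proof}

\begin{Lemma}\label{lem:eliminate}
Suppose that $c=2$ and $a_4<d_1\le d_2<2a_4$, and write $F_j=\ell_jw+H_j$ with $\ell_j,H_j\in K[x,y,z,t]$. Then $\ell_1,\ell_2$ are part of a weighted coordinate system. Put
$$G=\ell_1H_2-\ell_2H_1,\qquad d=\deg G=d_1+d_2-a_4.$$
Forgetting $w$ identifies the dense open subset $(\ell_1\ne0)$ of $X$ with $(G=0,\ \ell_1\neq0)\subset\PP(a_0,\ldots,a_3)$. This set meets the torus $(xyzt\neq0)$.
\end{Lemma}
\begin{proof}
The point $P_w$ lies on $X$, and the Jacobian rows there are the linear parts of $\ell_1$ and $\ell_2$. These are therefore independent. The inverse of the projection is $w=-H_1/\ell_1$. The ideal $(F_1,F_2)$ is prime and has no nonzero element of degree less than $d_1$, so $\ell_1xyzt$ does not vanish identically on $X$.
\end{proof}

We call $(G=0)$ the \emph{hypersurface model} of $X$. It need not be quasismooth. For $c=1$ we put $G=F_1$ and $d=d_1$. Each list of monomials below is the complete list of nonnegative solutions of the equation $\sum a_im_i=d$ in question.

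\section{Arithmetic tools}\label{sec:tools}

A smooth projective geometrically rational surface has a birational $K$-morphism onto a del Pezzo surface of Picard number one, or onto a conic bundle of Picard number two over a curve of genus zero \cite[Theorem~1]{Isk79}. A conic bundle $Z$ with $\delta$ singular geometric fibers has $K_Z^2=8-\delta$. By the Lang--Nishimura lemma and Lemma~\ref{lem:local}, if $X(L)\ne\emptyset$, then every proper variety receiving a rational map from $X$ has an $L$-point.

\begin{thm}\label{thm:unirational}
A smooth projective surface with a $K$-point is $K$-unirational if it is one of the following:
\begin{enumerate}
\item a del Pezzo surface of degree at least three \cite[Theorems~29.4 and~30.1]{Manin}, \cite{Kollar};
\item a conic bundle over $\PP^1_K$ with $\delta\le7$ \cite[Corollary~8]{KM};
\item a conic bundle over $\PP^1_K$ with a multisection isomorphic to $\PP^1_K$ \textup{(}Enriques; see \cite[Section~3]{GM}\textup{)};
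\item a del Pezzo surface of degree two which receives a nonconstant morphism from $\PP^1_K$ \cite[Theorem~3.2]{STV}, or has a $K$-point off the anticanonical ramification curve \cite[Corollary~2]{Gao}.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Section~4]{Isk96}}; see also {\cite[Section~3]{GM}}]\label{thm:nonrational}
A del Pezzo surface of Picard number one and degree at most two is not $K$-rational. Neither is a conic bundle over $\PP^1_K$ with $\delta\ge4$ whose singular fibers are all irreducible over their residue fields.
\end{thm}

We apply these results to surfaces
\begin{equation}\label{eq:chatelet}
Q(U,V)=P(s),\qquad P\in K(s)^*,
\end{equation}
where $Q$ is a binary quadratic form over $K$ of discriminant $a\ne0$. Such a surface has a smooth conic bundle model over the $s$-line. Its singular fibers lie over the points of $\PP^1$ where $P$ has odd order. Such a fiber is irreducible exactly when $a$ is not a square in the residue field.

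\begin{Lemma}\label{lem:linear}
Suppose that $X$ has a closed point of odd degree and is birational to a component of a hypersurface $G_0(u,v)+rG_1(u,v)=0$ in $\mathbb A^3_K$. Then $X$ is $K$-rational.
\end{Lemma}
\begin{proof}
If the factor defining this component involves $r$, then $K(X)=K(u,v)$. Otherwise $X$ is birational to $C\times\PP^1$ for a smooth projective curve $C$. This curve has genus zero and a closed point of odd degree, so $C\simeq\PP^1_K$.
\end{proof}

\section{The rational families}\label{sec:rational}

Each row of Table~\ref{tab:rational} describes a hypersurface model. A star indicates that $(a_0,\ldots,a_3;d)$ is itself a Johnson--Koll\'ar family. An entry $(a_4;d_1,d_2)$ stands for the Kim--Park family $(a_0,\ldots,a_4;d_1,d_2)$, which has this model by Lemma~\ref{lem:eliminate}. The table thus contains $11+20$ families.

\begin{table}[ht]
\caption{The class $\mathrm R$. The last two columns list all monomials of degree $d$.}\label{tab:rational}
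\footnotesize
$\begin{array}{l|l|l|c|l|l}
(a_0,\ldots,a_3;d)&(a_4;d_1,d_2)&\mathbf b&e&\mathbf b\text{-degree }e&\mathbf b\text{-degree }e+1\\ \hline
(3,3,5,5;15)^*&(7;10,12)&(1,1,2,2)&5&x^iy^{5-i}&z^it^{3-i}\\
(3,5,7,11;25)^*&&(1,2,3,4)&9&xt^2,x^3yt,x^5y^2,x^6z&z^2t,y^5,xy^3z,x^2yz^2\\
(5,14,17,21;56)^*&(37;42,51)&(2,6,7,9)&23&x^7t,xz^3,x^5yz&yt^2,y^4\\
(5,19,27,31;81)^*&&(2,8,11,13)&33&x^{10}t,z^3,x^7yz&yt^2,xy^4\\
(7,11,27,37;81)^*&&(3,5,12,16)&35&xt^2,x^{10}y&y^4t,z^3,x^3y^3z\\
(9,15,17,20;60)^*&&(3,5,6,7)&20&y^4,x^5y&t^3,xz^3\\
(9,15,23,23;69)^*&(31;46,54),(37;46,60)&(3,5,8,8)&23&xy^4,x^6y&z^it^{3-i}\\
(11,29,39,49;127)^*&(59;88,98),(67;78,116)&(2,5,7,9)&22&xy^4&yt^2,z^2t,x^8z\\
(11,49,69,128;256)^*&&(2,9,13,24)&47&xy^5,x^{17}z&t^2,yz^3\\
(13,23,35,57;127)^*&(79;92,114)&(3,5,8,13)&28&y^4z&xt^2,z^2t,x^8y\\
(13,35,81,128;256)^*&&(3,8,19,30)&59&y^5z,x^{17}y&t^2,xz^3\\ \hline
(3,5,6,8;21)&(13;16,18)&(1,2,2,3)&7&x^7,x^5z,x^3z^2,xz^3&yt^2,xy^2t,x^2y^3,y^3z\\
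(3,5,7,9;23)&(11;16,18)&(1,2,3,3)&8&yt^2,x^3yt,x^6y&z^2t,x^3z^2,x^2y^2z,xy^4\\
(5,7,10,14;35)&(23;28,30)&(2,3,4,6)&14&x^7,x^5z,x^3z^2,xz^3&y^5,y^3t,yt^2\\
(6,8,9,11;33)&(13;22,24)&(3,4,5,6)&17&xy^2t,x^4z,y^3z&t^3,xz^3\\
(9,23,30,38;99)&(67;76,90)&(3,8,10,13)&33&x^{11},xz^3&yt^2,y^3z\\
(10,17,25,34;85)&(43;60,68)&(4,7,10,14)&34&x^6z,xz^3&y^5,y^3t,yt^2\\
(11,18,27,44;99)&(61;72,88)&(5,8,12,20)&44&y^4z,yz^3&x^9,x^5t,xt^2\\
(11,27,36,62;135)&(97;108,124)&(5,12,16,28)&60&y^5,yz^3&xt^2,x^9z\\
(11,29,38,48;125)&(85;96,114)&(3,8,10,13)&33&xz^3&yt^2,y^3z,x^7t\\
(13,22,55,76;165)&(97;110,152)&(6,10,25,35)&75&z^3,y^5z&xt^2,x^{11}y\\
(13,23,34,56;125)&(89;102,112)&(3,5,8,13)&28&y^3t&xt^2,x^7z,yz^3\\
(13,23,35,47;117)&(57;70,104)&(3,5,8,11)&26&xy^3z&yt^2,z^2t,x^9\\
(14,19,25,32;89)&(45;64,70)&(3,4,5,7)&18&xz^3&zt^2,x^5y,y^3t
\end{array}$
\end{table}

\begin{Proposition}\label{prop:R}
Every member of a family in $\mathrm R$ is $K$-rational.
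\end{Proposition}
\begin{proof}
Give $x,y,z,t$ the auxiliary weights $\mathbf b$ of Table~\ref{tab:rational}. Let $\Lambda\simeq\ZZ^3$ be the group of Laurent monomials of degree zero for the original weights. The monomials of degree $d$ have $\mathbf b$-degrees $e$ and $e+1$, and both values occur. Hence the $\mathbf b$-degree maps $\Lambda$ onto $\ZZ$, and $\Lambda$ has a basis $u,v,r$ of $\mathbf b$-degrees $0,0,1$. These are coordinates on the torus. Dividing $G$ by a monomial from the fifth column gives $G_0(u,v)+rG_1(u,v)$, with Laurent polynomials $G_0,G_1$.

A member of $(3,3,5,5;15)$ has a closed point of odd degree on the line $(x=y=0)$, where its equation is a binary cubic. In the other thirty families some weight divides no degree, so $X(K)\ne\emptyset$. We conclude by Lemma~\ref{lem:linear}.
\end{proof}

\section{Conic bundle models}\label{sec:conics}

We bring every member of a family in $\mathrm C$ to the birational form
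\begin{equation}\label{eq:conic}
Q(U,V)+p_1(s)U+p_2(s)V+r(s)=0,\qquad p_1,p_2,r\in K(s),
\end{equation}
where the binary quadratic form $Q$ has constant coefficients.

\subsection*{Seven monomial substitutions}
In each row of Table~\ref{tab:conic}, the functions $U,V,s$ are a basis of the Laurent monomials of degree zero in $x,y,z,t$. The monomials of degree $d$ are the products of $M$ with $U^2,UV,V^2$ and with the entries of the last column. So $G/M=0$ is an equation \eqref{eq:conic}. In the three families of codimension two, $\ell_1$ is a scalar multiple of a coordinate, and hence the whole hypersurface in the torus is birational to $X$.

\begin{table}[ht]
\caption{Seven families of the class $\mathrm C$.}\label{tab:conic}
\small
$\begin{array}{l|c|c|c|c|c|l}
\text{family}&d&U&V&s&M&\text{further terms}\\ \hline
(3,5,7,14;28)&28&t/(x^3y)&z^2/(x^3y)&y^2/(xz)&x^6y^2&U,V,sV,s^2V,1,s^{-1}\\
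(3,5,11,18;36)&36&t/(xy^3)&x^5/y^3&z/(x^2y)&x^2y^6&U,V,sV,s^2V,s^3V,1,s\\
(2,3,5,6,7;10,12)&15&t/x^3&y^2/x^3&z/(xy)&x^6y&U,sU,V,sV,s^2V,s^3V,1,s\\
(5,19,27,50;100)&100&x^9t/y^5&x^{19}/y^5&x^6z/y^3&y^{10}/x^{18}&V,sV,s^3\\
(7,11,27,44;88)&88&y^3t/x^{11}&y^7/x^{11}&y^2z/x^7&x^{22}/y^6&V,sV,s^3\\
(4,5,7,10,13;18,20)&25&y^2t/x^5&y^4/x^5&yz/x^3&x^{10}/y^3&sU,V,sV,s^3\\
(5,9,12,20,31;36,40)&45&x^5t/y^5&x^9/y^5&x^3z/y^3&y^{10}/x^9&V,sV,s^3
\end{array}$
\end{table}

\subsection*{The two remaining families}
In the family $(2,3,4,5,5;8,10)$, the part of $F_1$ involving $t,w$ is $y$ times a linear form. This form is nonzero, since otherwise $dF_1$ would vanish at the points of $X\cap(x=y=z=0)$. We take it as $w$ and absorb the monomial $xy^2$ by adding a multiple of $xy$ to $w$. The equations become
$$F_1=yw+x^4p(s),\qquad F_2=Q(t,w)+xy\,l(t,w)+x^5q(s)+x^2y^2r(s),\qquad s=z/x^2.$$
Here $l$ is a linear form, $\deg p,\deg q\le2$ and $\deg r\le1$. Also $p\ne0$, because $F_1$ is irreducible. Put $U=t/(xy)$ and $V=w/(xy)$. The first equation reads $x^3/y^2=-V/p(s)$. Thus $U,V,s$ generate the function field of $(F_1=0)$, and $X$ is birational to
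\begin{equation}\label{eq:810}
Q(U,V)+l(U,V)-\frac{q(s)}{p(s)}V+r(s)=0.
\end{equation}

In the family $(6,7,9,11,14;18,28)$, the monomial $yt$ occurs in $F_1$ by Lemma~\ref{lem:vertex}. After scaling,
$$F_1=yt+\alpha z^2+\beta x^3,\qquad F_2=Q(w,y^2)+\kappa x^2yz+\gamma xt^2.$$
Eliminate $t$, and use the torus coordinates $U=yw/(x^2z)$, $V=y^3/(x^2z)$, $s=z^2/x^3$ on $\PP(6,7,9,14)$. Dividing $F_2$ by $x^4z^2/y^2$ gives
\begin{equation}\label{eq:1828}
Q(U,V)+\kappa V+\gamma(\alpha s+\beta)^2/s=0.
\end{equation}

\begin{Proposition}\label{prop:C}
Every member of a family in $\mathrm C$ is $K$-unirational.
\end{Proposition}
\begin{proof}
In each of the nine families some weight divides no degree, so $X(K)\ne\emptyset$. If $Q$ is degenerate, a linear change of $U,V$ makes \eqref{eq:conic} of degree at most one in $V$, and Lemma~\ref{lem:linear} applies. Otherwise a translation of $U,V$ over $K(s)$ gives \eqref{eq:chatelet} with
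\begin{equation}\label{eq:P}
P=Q^\vee(p_1,p_2)-r,
\end{equation}
where $Q^\vee$ is a nonzero scalar multiple of the dual form of $Q$. In every case one of $P$, $s^2P$, $p^2P$ is a polynomial of degree at most six. Hence $P$ has odd order at no more than six geometric points of $\PP^1$, and Theorem~\ref{thm:unirational}(ii) applies.
\end{proof}

\section{The del Pezzo models}\label{sec:dP}

\subsection*{Degree two}
The models of the class $\mathrm D_2$ are double planes with a rational curve over the line at infinity.

\begin{Proposition}\label{prop:D2}
Every member of a family in $\mathrm D_2$ is $K$-unirational.
\end{Proposition}
\begin{proof}
One of $P_z,P_w$ lies in $X(K)$. In each family we find a birational model
$$c_0T^2+g_2(u,v)T+g_4(u,v)=0,\qquad \deg g_i\le i.$$
By Lemma~\ref{lem:linear} we may then assume $c_0\ne0$. We also check that the quartic part of $\Phi=g_2^2-4c_0g_4$ is $u^2h(u,v)$, where the conic $\tau^2=h(u,v)$ has a smooth $K$-point.

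For $(2,3,5,9;18)$ take $u=z/(xy)$, $v=x^3/y^2$ and $T=t/y^3$. The monomials of degree $18$, divided by $y^6$, are
$$T^2,\quad T,\ vT,\ uvT,\quad 1,\ v,\ uv,\ u^2v,\ u^3v,\ v^2,\ uv^2,\ u^2v^2,\ v^3.$$
The term $u^3v$ comes from $yz^3$, which occurs by Lemma~\ref{lem:vertex}. Thus $h=v(\kappa u+\kappa'v)$ with $\kappa\ne0$, and $[u:v:\tau]=[1:0:0]$ is a smooth point.

For $(1,2,3,4,5;6,8)$ and $(1,4,5,7,11;12,15)$, use Lemma~\ref{lem:eliminate} to arrange $(\ell_1,\ell_2)=(x,z)$ and $(x,y)$, respectively. Set $x=1$ and $(u,v,T)=(y,z,t)$ in $G$. The quadratic part of $g_2$ has the form $\alpha yz+\beta y^2$, and the quartic part of $g_4$ has the form $\gamma y^3z+\gamma'y^4$. So
$$h=(\alpha z+\beta y)^2-4c_0y(\gamma z+\gamma'y),$$
and the point $[0:1:\alpha]$ of the conic is smooth unless $\alpha=\gamma=0$. In the first family, $-\alpha$ and $-\gamma$ are the coefficients of $yt$ and $y^3$ in $F_1$. In the second, $-\alpha$ is the coefficient of $zt$ in $F_1$. Their vanishing would put $F_1$ in $(x,z,w)^2$, respectively in $(x,y,w)^2$. The line defined by these three variables meets $(F_2=0)$, so this contradicts quasismoothness.

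Let $S\subset\PP(1,1,1,2)$ be the double plane defined by the homogenisation of $\Phi$ in degree four. It is birational to $X$. The component of the conic through the smooth $K$-point is isomorphic to $\PP^1_K$, and $[u:v:\tau]\mapsto[0:u:v:u\tau]$ maps it nonconstantly to $S$. If $S$ is smooth, Theorem~\ref{thm:unirational}(iv) applies.

If the branch quartic is nonreduced, then $X$ is birational to a quadric, and is rational because $Y(K)\neq\emptyset$. Suppose that the quartic is reduced and singular. It is not a union of four concurrent lines, since $X$ is geometrically rational, so $S$ has Du Val singularities. The minimal resolution of $S$ has canonical square two and is not a del Pezzo surface. A minimal model is therefore a del Pezzo surface of degree at least three or a conic bundle with $\delta\le6$, and Theorem~\ref{thm:unirational}(i) or (ii) applies.
\end{proof}

\subsection*{Degree one}
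The ten singular families of the class $\mathrm D_1$ share one affine normal form.

\begin{table}[ht]
\caption{The singular families in $\mathrm D_1$, with monomials that occur in their equations.}\label{tab:dP1}
\small
$\begin{array}{l|l|l||l|l|l}
\text{family}&F_1&F_2&\text{family}&F_1&F_2\\ \hline
(1,2,3,5;10)&t^2,xz^3,y^5&&(1,5,9,13,17;18,26)&xw,z^2&zw,t^2,xy^5\\
(1,3,5,7;15)&xt^2,z^3,y^5&&(1,7,11,17,27;28,34)&xw,y^4&yw,t^2,xz^3\\
(1,3,5,8;16)&t^2,xz^3,xy^5&&(1,7,12,17,23;24,35)&xw,z^2&zw,xt^2,y^5\\
(1,4,7,10,13;14,20)&xw,z^2&zw,t^2,y^5&(1,8,13,19,31;32,39)&xw,y^4&yw,xt^2,z^3\\
(1,5,8,12,19;20,24)&xw,y^4&yw,t^2,z^3&(1,9,15,23,23;24,46)&xw&t^2,xz^3,xy^5
\end{array}$
\end{table}

\begin{Proposition}\label{prop:D1}
For every member $X$ of a family in Table~\ref{tab:dP1}, the open set $(x\ne0)$ is isomorphic to the complement of a singular anticanonical $K$-curve in a smooth del Pezzo surface of degree one. Every such complement arises from a member of $(1,2,3,5;10)$.
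\end{Proposition}
\begin{proof}
Where Lemma~\ref{lem:eliminate} applies, arrange that $\ell_1=x$ and $\ell_2\in\{y,z\}$. The monomials in the table then occur by Lemma~\ref{lem:vertex}. In the last family, the part of $F_1$ involving $t,w$ is $x$ times a linear form. It is nonzero by quasismoothness along $(x=y=z=0)$, and we take it as $w$. Then $dF_1$ vanishes at $P_t$, so $t^2$ occurs in $F_2$. Lemma~\ref{lem:vertex} gives the other two monomials.

Set $x=1$, and eliminate $w$ in codimension two. This presents $(x\ne0)$ as a smooth surface in $\mathbb A^3_{y,z,t}$. In the first nine families, each monomial in $y,z,t$ of degree at most $d$ has weight at most $10$ for the weights $(2,3,5)$. In the last family, $w$ is replaced by a combination of $1,y,y^2,z,yz$, and the resulting equation satisfies the same bound. Each of $t^2,z^3,y^5$ comes from exactly one term of the equations, namely the one in the table, so it has nonzero coefficient. Completing the square and homogenising, we obtain
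\begin{equation}\label{eq:dP1}
S:\quad t^2=c_0z^3+g_2(x,y)z^2+xg_3(x,y)z+xg_5(x,y)\quad\text{in }\PP(1,1,2,3),\qquad c_0\,g_5(0,1)\ne0,
\end{equation}
with $g_i$ a form of degree $i$. At a singular point of the cone over $S$ with $x=0$, the equation and its derivatives in $z,t$ give $z=t=0$. The derivative in $x$ then gives $y=0$. So $S$ is a smooth del Pezzo surface of degree one. Its anticanonical curve $(x=0)$ is singular at $[0:1:0:0]$.

Conversely, let $S$ be a del Pezzo surface of degree one with a singular anticanonical $K$-curve. Take this curve as $(x=0)$ and move its unique singular point to $[0:1:0:0]$. This gives \eqref{eq:dP1}, with $g_5(0,1)\ne0$ by smoothness. The surface
$$t^2=c_0xz^3+g_2(x^2,y)z^2+xg_3(x^2,y)z+g_5(x^2,y)\quad\text{in }\PP(1,2,3,5)$$
has the same chart $x=1$. At a singular point of its cone with $x=0$, the equation and its derivatives in $z,t$ give $y=t=0$. The derivative in $x$ then gives $z=0$. Hence this surface is quasismooth.
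\end{proof}

\section{Surfaces of arbitrary index}\label{sec:index}

Let $X$ now have any index, and assume $X(K)\ne\emptyset$. Since $X$ has quotient singularities and $\mu$ is minimal, we have $-K_Y=A+\Delta$. Here $A=-\mu^*K_X$ is nef and big, and $\Delta$ is effective and $\mu$-exceptional, with coefficients less than one. In particular $-K_Y$ is big. We examine the two kinds of minimal model of $Y$ in turn.

\subsection*{Conic bundles}

\begin{Proposition}\label{prop:minimal-conic}
Let $g\colon Y\to Z$ be a birational $K$-morphism onto a conic bundle over $\PP^1_K$ of Picard number two. If $X$ is not $K$-unirational, then case \textup{(b)} or \textup{(c)} of Theorem~\ref{thm:index} holds.
\end{Proposition}
\begin{proof}
By Theorem~\ref{thm:unirational}(ii) we have $K_Z^2\le0$. The big divisor $-K_Z$ is therefore not nef. Choose a $K$-irreducible curve $\Gamma$ with $K_Z\cdot\Gamma>0$, and let $\Gamma_1,\ldots,\Gamma_k$ be its geometric components. The divisor $g_*A=-K_Z-g_*\Delta$ is nef and big, so $g_*\Delta\cdot\Gamma<0$. Hence $\Gamma^2<0$, the curve $\Gamma$ has a coefficient $\theta\in(0,1)$ in $g_*\Delta$, and
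\begin{equation}\label{eq:theta}
(K_Z+\theta\Gamma)\cdot\Gamma\le(K_Z+g_*\Delta)\cdot\Gamma\le0.
\end{equation}
In particular, the strict transforms of the $\Gamma_i$ are $\mu$-exceptional. By Lemma~\ref{lem:local}, each has the same Galois stabiliser as its image point. Thus $X$ has a singular closed point of degree $k$.

Since the $\Gamma_i$ are conjugate, \eqref{eq:theta} gives $(K_Z+\Gamma)\cdot\Gamma_1<0$. By adjunction, $\Gamma_1$ is a smooth rational curve and $\epsilon=\Gamma_1\cdot(\Gamma-\Gamma_1)\le1$. Put $\nu=-\Gamma_1^2=K_Z\cdot\Gamma_1+2\ge3$. Then \eqref{eq:theta} reads
$$\theta\ge\frac{\nu-2}{\nu-\epsilon}\ge\frac13.$$
Write $\Gamma\equiv-mK_Z-bf$, where $f$ is the fiber class. The curve $\Gamma$ is horizontal, because $K_Z\cdot\Gamma>0$. Intersecting with a component of a singular geometric fiber shows that $m$ is a positive integer. From $g_*A\cdot f>0$ we get $2m\theta\le g_*\Delta\cdot f<2$. So either $m=1$, or $m=2$, $\nu=3$ and $\epsilon=0$.

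Suppose that $m=1$, so that $\Gamma$ is a bisection. If $k=1$, then $\Gamma\simeq\PP^1_K$ by Lemma~\ref{lem:local}, contrary to Theorem~\ref{thm:unirational}(iii). Hence $k=2$, and $\Gamma_1$ is a section defined over a quadratic extension $K(\sqrt a)$. The generic fiber splits over this extension, so it has an equation $z^2-at^2=P(s)$ with $P$ a square-free polynomial. By Theorem~\ref{thm:unirational}(ii), $\deg P\in\{2n-1,2n\}$ with $n\ge4$. Homogenising $P$ in degree $2n$ gives a member of $(1,1,n,n;2n)$. This is case (b).

Suppose that $m=2$. Then $K_Z\cdot\Gamma=k$ and $\Gamma^2=-3k$. The identities $\Gamma^2=-2K_Z\cdot\Gamma-4b$ and $K_Z\cdot\Gamma=-2K_Z^2+2b$ give $K_Z^2=-k/4$. As $k\le\Gamma\cdot f=4$, we obtain $k=4$ and $\delta=9$. The $\Gamma_i$ are four disjoint sections, and each component of a singular fiber meets two of them. They make $Z_{\overline K}$ a family of stable four-pointed rational curves.

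Let $L=K(\vartheta)$ be the quartic field of definition of $\Gamma_1$. Let $Q_1,Q_2\in K[z,t,w]$ span the pencil of conics through the four conjugates of $[1:\vartheta:\vartheta^2]$. Embed the generic fiber of $Z$ as a plane conic. There is a unique projectivity taking its four marked points to the corresponding base points of the pencil. By uniqueness it is defined over $K(\PP^1)$. So $Z$ is birational to
$$C_2(x,y)\,Q_1(z,t,w)=C_1(x,y)\,Q_2(z,t,w)\quad\text{in }\PP^1\times\PP^2,$$
for coprime forms $C_1,C_2$ of equal degree. Over $\overline K$ the pencil is $\overline M_{0,4}$, its three singular conics are the boundary points, and $[C_1:C_2]$ is the classifying map of our stable family. Since $Z$ is smooth with nine singular fibers, the pullback of the boundary is reduced of degree nine. Thus $C_1,C_2$ are cubics, and $\lambda_1C_1+\lambda_2C_2$ is square-free whenever the conic $\lambda_1Q_1+\lambda_2Q_2$ is singular.

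Consider the surface $Q_1=C_1$, $Q_2=C_2$ in $\PP(2,2,3,3,3)$. It is birational to $Z$, since the first equation determines $z^2/x^3$ from $[x:y]$ and $[z:t:w]$. At a nonzero singular point of its cone, some nontrivial combination $\sum\lambda_i(Q_i-C_i)$ would have zero gradient. There $(z,t,w)\ne0$, as $C_1,C_2$ are coprime. So $[z:t:w]$ is a singular point of $\sum\lambda_iQ_i$, and in particular it is not a base point. Then $(x,y)\ne0$, and $[x:y]$ is a multiple root of $\sum\lambda_iC_i$, which is impossible. The surface is therefore quasismooth, and case (c) holds.
\end{proof}

\subsection*{Del Pezzo surfaces of low degree}

\begin{Lemma}\label{lem:boundary}
Let $S$ be a del Pezzo surface of Picard number one with $K_S^2\le2$ which is not $K$-unirational. Let $g\colon Y\to S$ be a birational $K$-morphism which is not an isomorphism. Then there is a $K$-curve $F\in|-K_S|$ such that $g^*F-K_{Y/S}$ is effective with support $g^{-1}(F)$.
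\end{Lemma}
\begin{proof}
As $-K_Y$ is big, there are a rational number $\lambda<1$ and an effective $\QQ$-divisor over $K$ numerically equivalent to $-K_Y+(1-\lambda)g^*K_S$. If $\Theta\equiv-\lambda K_S$ is its image on $S$, this divisor equals $g^*\Theta-K_{Y/S}$. Hence
\begin{equation}\label{eq:ord}
\ord_E\Theta\ge k_E:=\ord_EK_{Y/S}
\end{equation}
for every geometric $g$-exceptional curve $E$. Call a geometric point of $S$ a \emph{centre} if it is blown up by $g$. At each centre $p$ we have $\mult_p\Theta\ge1$. We use that $\Pic(S)=\ZZ K_S$, so that anticanonical $K$-curves are $K$-irreducible, and that anticanonical curves have multiplicity at most two everywhere.

\emph{Step 1: each centre $p$ is a singular point of an anticanonical $K$-curve.} Since $\mult_p\Theta>\lambda$, some $K$-irreducible component $\Gamma\sim-nK_S$ of $\Theta$ has multiplicity $m>n$ at $p$. We are done if $n=1$, so assume $n\ge2$.

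Let $K_S^2=1$. Every geometric anticanonical curve $C$ through $p$ is integral and has $C\cdot\Gamma=n<m$, so it lies in $\Gamma$. Hence $p$ is not the base point of $|-K_S|$, and $\Gamma$ is the sum of the conjugates of $C$. Only one of them contains $p$. This gives $m\le2$, a contradiction.

Let $K_S^2=2$. If $p$ is a $K$-point, it lies on the ramification curve by Theorem~\ref{thm:unirational}(iv). The preimage of the tangent line to the branch quartic is then the required curve. Otherwise choose a conjugate $p'\ne p$ and a geometric anticanonical curve $C$ through $p$ and $p'$. As $C\cdot\Gamma=2n<2m$, the two curves share a component. If $C$ is integral, each of $p,p'$ contributes at least $\min\{m-1,2(m-2)\}\ge n$ to $C\cdot(\Gamma-C)=2n-2$, which is impossible. So $\Gamma$ is a sum of $2n$ exceptional curves. Each of them, say $L$, satisfies $L\cdot(\Gamma-L)=n+1<2(m-1)$, and thus cannot contain both $p$ and $p'$. Then $\Gamma$ has at least $2m>2n$ components, again a contradiction.

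\emph{Step 2: the curve is the same for all centres.} Suppose that distinct anticanonical $K$-curves $F,F'$ are singular at centres $p,p'$, respectively. We claim that $p\notin F'$. In degree one, $F\cap F'$ is the base point, which is smooth on $F$. In degree two, $p$ lies on the ramification curve and $F$ is the only anticanonical curve singular there. If $p\in F'$, its image in $\PP^2$ is the intersection of two $K$-lines, so $p$ is a smooth $K$-point of $F'$. Then $F'$ is geometrically integral and singular, of arithmetic genus one, with normalisation $\PP^1_K$. This contradicts Theorem~\ref{thm:unirational}(iv) and proves the claim.

Write $\Theta=\theta F+\theta'F'+\Theta''$, where $\Theta''$ contains neither curve. Intersecting $\Theta''$ with $F$ gives $\mult_p\Theta''\le\lambda-\theta-\theta'$. Thus $1\le\mult_p\Theta\le\lambda+\theta-\theta'$. By symmetry $1\le\lambda+\theta'-\theta$, and adding the two inequalities contradicts $\lambda<1$.

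\emph{Step 3.} Let $F$ be the curve singular at all centres, and write $\Theta=\theta F+\Theta'$, where $\Theta'$ does not contain $F$. As in Step~2, the multiplicity of $\Theta'$ at each centre is at most $\lambda-\theta$. The same bound holds for its strict transforms at infinitely near points. Hence $\ord_E\Theta'\le(\lambda-\theta)k_E$ for every exceptional curve $E$. Now \eqref{eq:ord} gives $\theta\ord_EF\ge(1-\lambda+\theta)k_E>\theta k_E$. Therefore $\ord_EF>k_E$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
Suppose that $X$ is not $K$-unirational, and let $g\colon Y\to S$ be a morphism onto a minimal model. Then $S(K)\ne\emptyset$ by Lemma~\ref{lem:local}. If $S$ is a conic bundle of Picard number two, its base is $\PP^1_K$ and Proposition~\ref{prop:minimal-conic} applies. Otherwise $S$ is a del Pezzo surface of Picard number one, and $K_S^2\le2$ by Theorem~\ref{thm:unirational}(i). It remains to find a weight equal to one. The coordinate ring of $X$ is normal, so it suffices to prove $H^0(X,\OO_X(1))\ne0$.

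Every $\mu$-exceptional curve $C$ has $K_Y\cdot C\ge0$. If $g$ is an isomorphism, there is no such curve and $X=S$. Since $K_S$ is primitive, $I=1$, and $H^0(X,\OO_X(1))=H^0(S,-K_S)\ne0$.

Otherwise take $F$ as in Lemma~\ref{lem:boundary}, and put $D=g^*F-K_{Y/S}\in|-K_Y|$. From now on we work over $\overline K$. The complement of $D$ is the affine surface $S^\circ=S\setminus F$. A $\mu$-exceptional curve cannot be disjoint from $D$ and has $D\cdot C\le0$, so it lies in $D$. Thus $S^\circ$ is an open subset of $X$, disjoint from the effective divisor $\mu_*D\sim-K_X$.

The components of $F$ are a basis of a primitive sublattice of $\Pic(S_{\overline K})$. This is clear if $F$ is integral. If $F=L+L'$, contracting $L$ gives a cubic surface on which $L'$ becomes the anticanonical class, which is primitive. Consequently $S^\circ$ has only constant units and a torsion-free Picard group.

Let $H$ be a Weil divisor in the class of $\OO_X(1)$. Since $IH\sim\mu_*D$, its restriction to $S^\circ$ is torsion, hence trivial. We may therefore choose $H$ supported outside $S^\circ$. Then $IH-\mu_*D$ is the divisor of a unit on $S^\circ$, so it is zero. Thus $H$ is effective, and case (a) holds.
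\end{proof}

\section{Rational points, generic nonrationality and Hilbert specialisations}\label{sec:arithmetic}

We first show that the unconditional unirationality of \cite{GM} fails for the class $\mathrm N$. For the three smooth families this is classical.

\begin{Proposition}\label{prop:N}
Each family in $\mathrm N$ has a member over $\QQ$ without rational points.
\end{Proposition}
\begin{proof}
The following equations have only the zero solution over the indicated local field $k$:
$$\begin{array}{l|l|c}
\text{family}&\text{equations}&k\\ \hline
(1,1,1,1;3)&x^3+xy^2+y^3+2z^3+4t^3&\QQ_2\\
(1,1,1,2;4)&x^4+y^4+z^4+t^2&\RR\\
(1,1,1,1,1;2,2)&x^2+y^2,\quad z^2+t^2+w^2&\RR\\
(1,2,2,3,3;4,6)&y^2+z^2,\quad x^6+t^2+w^2&\RR\\
(1,3,3,5,5;6,10)&y^2+z^2,\quad x^{10}+t^2+w^2&\RR\\
(2,2,3,3,3;6,6)&x^3-2y^3,\quad z^2+t^2+w^2&\QQ_2
\end{array}$$
The weighted action of $k^*$ moves every nonzero vector into a fixed compact set not containing the origin. So having only the zero solution is an open condition on $B(k)$. The quasismooth locus is Zariski open and nonempty in the affine space $B$, hence its $\QQ$-points are dense in $B(k)$. Some member over $\QQ$ therefore satisfies the condition. It has no $k$-point by Lemma~\ref{lem:local}.
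\end{proof}

For Hilbert subsets, and for the preservation of Galois groups on them, we refer to \cite[Chapters~12--13]{FJ}.

\begin{Proposition}\label{prop:generic}
Part \textup{(iv)} of Theorem~\ref{thm:main} holds.
\end{Proposition}
\begin{proof}
\emph{The class $\mathrm C$.} For the generic member, the coefficients in the models of Section~\ref{sec:conics} are part of a system of independent generators of $K(B)$ over $K$. For hypersurfaces and for \eqref{eq:1828} this is immediate. For the other three rows of Table~\ref{tab:conic}, every monomial of degree $d$ lies in $(\ell_1,\ell_2)$, so the linear map $(H_1,H_2)\mapsto G$ is surjective. For \eqref{eq:810}, the change of coordinates depends only on $F_1$, leaves $p$ unchanged, and acts linearly and invertibly on the coefficients of $F_2$. In particular, the discriminant $a$ of $Q$ is not a square in $K(B)$.

Let $P_0$ be the numerator of the function $P$ in \eqref{eq:P}. The models give the following data, where the third row lists the remaining points at which $P$ has odd order:
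$$\begin{array}{c|c|c|c|c|c}
&\text{row }1&\text{rows }2,3&\text{rows }4\text{--}7&\eqref{eq:810}&\eqref{eq:1828}\\ \hline
P_0&sP&P&P&p^2P&sP\\
\deg P_0&5&6&3&5&2\\
\text{other points}&0&\text{none}&\infty&\infty&0,\infty\\
R_1&1&1&s^3&p^2&(\alpha s+\beta)^2
\end{array}$$
In each case there is a coefficient $\gamma$ of $r$ such that $K(B)=L(\gamma)$ with $a\in L$, and $P_0=R_0-\gamma R_1$ with $R_0\in L[s]$ and $R_1$ as shown. The polynomials $R_0,R_1$ are coprime. Indeed, $R_0(0)\ne0$ in rows $4$--$7$; for \eqref{eq:810}, $R_0$ is a nonzero scalar multiple of $q^2$ modulo $p$; and for \eqref{eq:1828}, $R_0$ is a nonzero scalar multiple of $s$.

By Gauss's lemma, $P_0$ is irreducible over $\overline L(\gamma)$, and hence over $K(B)(\sqrt a)$. So $a$ is not a square in $K(B)[s]/(P_0)$. All singular fibers are thus irreducible over their residue fields, and $\delta\in\{4,6\}$. Theorem~\ref{thm:nonrational} gives nonrationality. On a Hilbert subset of $B(K)$, the displayed degrees and orders are unchanged, $a$ remains a nonsquare, and $P_0$ remains irreducible over $K(\sqrt a)$. The same conclusion follows there.

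\emph{The classes $\mathrm D_2$ and $\mathrm D_1$.} Eliminating $w$ and completing the square define, over an open subset of $B$, a family of quartics in $\PP(1,1,1,2)$ or of sextics in $\PP(1,1,2,3)$. Let $B^\circ$ be the open subset over which the fibers are smooth del Pezzo surfaces. We do not require the original equations to be quasismooth on $B^\circ$. Let $b$ be an indeterminate. Then $B^\circ$ has a $\overline K(b)$-point whose fiber has the affine equation
$$bT^2=1+u^3v+v^3,\qquad bt^2=z^3+y^4+1,\qquad\text{or}\qquad bt^2=z^3+y^5+1.$$
The first comes from $bt^2=y^6+yz^3+x^9$ in $(2,3,5,9;18)$. The second comes from the pairs $(xw+z^2,\ zw+bt^2-y^4-x^8)$ and $(xw+y^3,\ yw+bxt^2-z^3-x^{15})$. The third lies in $(1,1,2,3;6)$, and is obtained in the other families of $\mathrm D_1$ from the monomials of Table~\ref{tab:dP1} and a power of $x$ in the last equation.

Each of these surfaces is the twist of a smooth del Pezzo surface over $\overline K$ by its Geiser or Bertini involution; compare the twists in \cite[Section~7]{GM}. This involution acts as $-1$ on the orthogonal complement of the canonical class. The scheme of exceptional curves is finite \'etale over $B^\circ$, so the Galois group of any fiber is conjugate to a subgroup of that of the generic fiber. The generic Galois group therefore contains this element, and the generic fiber has Picard number one. The same holds on a Hilbert subset on which the Galois group is preserved. We conclude by Theorem~\ref{thm:nonrational}.
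\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) combines Propositions~\ref{prop:R}, \ref{prop:C} and~\ref{prop:D2}, and part (ii) is Proposition~\ref{prop:N}. The members of $(1,1,2,3;6)$ are the smooth del Pezzo surfaces of degree one, so part (iii) follows from Proposition~\ref{prop:D1}. Part (iv) is Proposition~\ref{prop:generic}.
\end{proof}

\end{document}
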